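# A short proof of convergence for the skeleton scheme in non-Markovian stochastic control

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we give a short proof of the main theorem of Leão, Ohashi and de Souza, which solves control problems for Wiener functionals by dynamic programming along a random walk imbedded in the Brownian motion. The proof consists of one backward induction, one approximation lemma and a variance computation. It needs no additional hypotheses, and the error bound holds with a slightly better exponent. We also recover their explicit rates for controlled drifts, without their convexity assumption.

## 1. Introduction

Consider a family $\{X^u;\,u\in U_0^T\}$ of continuous processes, adapted to a Brownian filtration and indexed by controls, and a payoff $\xi$ defined on paths. We study the problem

$$V(0):=\sup_{u\in U_0^T}\mathbb E[\xi(X^u)].\tag{1.1}$$

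The supremum need not be attained, so one looks for controls which come within a prescribed $\epsilon>0$ of it. When $X^u$ has memory, there is in general no finite-dimensional Hamilton–Jacobi–Bellman equation from which to obtain them.

Leão, Ohashi and de Souza [11] observe the Brownian motion each time it moves by $\epsilon_k$ and solve the resulting discrete problem. Their main theorem [11, Section 4.2] states that the discrete value obeys a pathwise dynamic programming equation, that it converges to $V(0)$, and that nearly optimal discrete controls are nearly optimal for (1.1). Our aim is to prove this theorem more simply.

### 1.1. Review of literature

The discretization comes from [8]. A first convergence theorem, for bounded payoffs and without a rate, was obtained in [10] by means of a stochastic derivative. The proof in [11] constructs Lipschitz controls with the theorems of Lusin and McShane and extends them to Skorohod space. It controls the random partition by large deviations, and it derives the recursion from a lattice property and a chain of measurability lemmas. The recent work [9] takes the theorem as the starting point of a Monte Carlo method.

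We keep from [11] the idea of evaluating a Lipschitz control along the random walk, and the use of the selection theorem in [2]. Verification by backward induction is classical [2, Chapter 8]. So is approximation by controls depending on finitely many values of the noise; see [6, Chapter 10] and [13]. For controlled drifts, we borrow the extremal shift rule of Krasovskii and Subbotin [5]; see [1] for a stochastic version. Rates on deterministic grids for path-dependent mean field problems appear in [3, 7].

### 1.2. Main setup and contributions

Let $V_k(0)$ be the discrete value, $h_k$ the error made in discretizing the state, and $\gamma$ the Hölder exponent of $\xi$. Theorem 4.3 gives the three conclusions above, with the estimate

$$|V(0)-V_k(0)|\le C\{h_k^\gamma+(L_\epsilon\epsilon_k)^\gamma\}+\epsilon,\qquad k\ge1.\tag{1.2}$$

In [11], the factor $\epsilon_k^\gamma$ appears as $\epsilon_k^{\gamma\beta}$ with $\beta<1$, and $k$ is large. As there, $L_\epsilon$ is not explicit. Three observations shorten the proof.

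1. Comparing the recursion with the conditional payoff of a single control identifies the value and settles integrability at the same time. No lattice property is needed.
2. The elementary processes of Itô's integral lead directly to Lipschitz controls which are already defined on discontinuous paths. Nothing has to be extended.
3. A second moment is all that is needed from the random partition.

We use no lemma of [11].

The article is organized as follows. Sections 2 and 3 describe the control problem and its discretization. Sections 4.1 and 4.2 prove the main theorem. Section 4.3 and Appendix A, which that proof does not use, treat controlled drifts.

## 2. Controlled stochastic processes

### 2.1. Notation

Let $B$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, and fix $T>0$. Finite-dimensional spaces carry the maximum norm $|\cdot|$. The space $\mathbf D_\ell$ of càdlàg paths $[0,T]\to\mathbb R^\ell$ carries the supremum norm $\|\cdot\|_\infty$, and $f_t:=f(t\wedge\cdot)$. Functionals on $\mathbf D_\ell$ are understood to be measurable for the $\sigma$-algebra generated by the coordinates.

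We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$ and $\|u\|_{L^2_a}^2:=\mathbb E\int_0^T|u(t)|^2dt$. The constants implied by $\lesssim$ depend neither on $k$ nor on the controls.

### 2.2. Controlled Wiener functionals

The action space is $\mathbb A=[-\bar a,\bar a]^r$. The set $U_0^T$ consists of the predictable $\mathbb A$-valued processes $u$ on $(0,T]$ for which $u(0+)$ exists. A *controlled Wiener functional* assigns to each $u\in U_0^T$ a continuous adapted $\mathbb R^\ell$-valued process $X^u$, in a non-anticipative way.

**Assumption (A1).** There are constants $\gamma\in(0,1]$ and $\|\xi\|$ such that $|\xi(f)-\xi(g)|\le\|\xi\|\,\|f-g\|_\infty^\gamma$ for all $f,g\in\mathbf D_\ell$.

**Assumption (B1).** There is $K\ge1$ such that $\mathbb E\|X^u-X^v\|_\infty^2\le K\|u-v\|_{L^2_a}^2$ for all $u,v\in U_0^T$.

## 3. The discrete skeleton and controlled imbedded discrete structures

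### 3.1. The discrete skeleton

Let $\epsilon_k\downarrow0$. Discarding finitely many terms, we assume $\epsilon_k\le1$. We usually omit the index $k$. Set $T_0=0$ and

$$T_{n+1}:=\inf\{t>T_n;\ |B(t)-B(T_n)|=\epsilon_k\},\qquad A(t):=B(T_n)\quad\text{for }T_n\le t<T_{n+1}.$$

By the strong Markov property, the pairs

$$\zeta_{n+1}:=(\Delta T_{n+1},\Delta A(T_{n+1}))=(T_{n+1}-T_n,\ B(T_{n+1})-B(T_n))$$

have a common law $\nu$, and $\zeta_{n+1}$ is independent of $\mathcal F_{T_n}$. Let $\mathbb W\subset(0,\infty)\times\mathbb R^d$ be a Borel set carrying $\nu$. Let $\mathcal G_n$ be $\sigma(\zeta_1,\dots,\zeta_n)$ augmented by the null sets.

By scaling, $\Delta T_n$ has the law of $\epsilon_k^2\tau$, where $\tau$ is the exit time of $B$ from $(-1,1)^d$. All moments of $\tau$ are finite, since $\mathbb P(\tau>j)\le\mathbb P(|B(1)|<2)^j$. With $\chi_d:=\mathbb E\tau$, the number of steps and the largest gap are

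$$m:=\Big\lceil\frac{T}{\chi_d\epsilon_k^2}\Big\rceil,\qquad\delta_k:=\max\{\Delta T_1,\dots,\Delta T_m,\ |T-T_m|\}.$$

**Lemma 3.1.** $\|\delta_k\|_2\lesssim\epsilon_k$.

*Proof.* We have $m\lesssim\epsilon_k^{-2}$ and $0\le\mathbb ET_m-T\le\chi_d\epsilon_k^2$. Bounding the maximum of the squares by their sum gives

$$\mathbb E\delta_k^2\le m\,\mathbb E(\Delta T_1)^2+\operatorname{Var}T_m+(\mathbb ET_m-T)^2\le2m\epsilon_k^4\,\mathbb E\tau^2+\chi_d^2\epsilon_k^4\lesssim\epsilon_k^2.\qquad\square$$

### 3.2. Controlled imbedded discrete structures

A *step control* is a list $\phi=(\phi_0,\dots,\phi_{m-1})$ in which $\phi_n$ is $\mathbb A$-valued and $\mathcal F_{T_n}$-measurable. We identify it with the element of $U_0^T$ equal to $\phi_n$ on $(T_n,T_{n+1}]$ and to $0$ after $T_m$. Let $U^k$ be the set of step controls for which each $\phi_n$ is $\mathcal G_n$-measurable. This is the set $U_0^{k,e(k,T)}$ of [11].

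The discrete state $X^{k,\phi}$ starts at $x_0$ and moves only by jumps at $T_1,\dots,T_m$. Put $\mathbb H:=\mathbb W\times\mathbb R^\ell$, and let $\mathbb H^0$ be a single point. The history up to step $n$ is

$$\Xi_n^\phi:=\big(\zeta_j,\Delta X^{k,\phi}(T_j)\big)_{1\le j\le n}\in\mathbb H^n.$$

Then $X^{k,\phi}=\Gamma(\Xi_m^\phi)$, where the measurable map $\Gamma:\mathbb H^m\to\mathbf D_\ell$ builds a path from its waiting times and jumps.

**Assumption (E1).** There are Borel maps $f_{n+1}:\mathbb A\times\mathbb H^n\times\mathbb W\to\mathbb R^\ell$ such that

$$\Delta X^{k,\phi}(T_{n+1})=f_{n+1}(\phi_n,\Xi_n^\phi,\zeta_{n+1}),\qquad0\le n<m.$$

This includes the form of (E1) used in [11], and it defines $X^{k,\phi}$ for every step control. With $\mathfrak X_{n+1}(a,o,w):=(w,f_{n+1}(a,o,w))$, it reads

$$\Xi_{n+1}^\phi=\big(\Xi_n^\phi,\mathfrak X_{n+1}(\phi_n,\Xi_n^\phi,\zeta_{n+1})\big).$$

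**Definition 3.2.** The pair $(X,(X^k)_{k\ge1})$ is *strongly controlled* with rate $h_k\downarrow0$ if

$$\mathbb E\|X^{k,\phi}\|_\infty<\infty\quad\text{and}\quad\mathbb E\|X^{k,\phi}-X^\phi\|_\infty\le h_k\qquad\text{for all }\phi\in U^k.\tag{3.1}$$

We have absorbed a multiplicative constant into $h_k$. The uniform integrability required in [11] will not be needed.

### 3.3. The discrete value process

For $u,\phi\in U^k$, let $u\otimes_n\phi:=(u_0,\dots,u_{n-1},\phi_n,\dots,\phi_{m-1})$. We define

$$V^k(T_n,u):=\operatorname*{ess\,sup}_{\phi\in U^k}\mathbb E\big[\xi(X^{k,u\otimes_n\phi})\,\big|\,\mathcal G_n\big],\qquad V_k(0):=\sup_{\phi\in U^k}\mathbb E[\xi(X^{k,\phi})].$$

Since $\mathcal G_0$ is trivial, $V^k(T_0,u)=V_k(0)$.

## 4. Main results

### 4.1. The dynamic programming algorithm

Starting from $\mathbb V_m:=\xi\circ\Gamma$, define for $n=m-1,\dots,0$

$$\mathbf U_n(o,a):=\int_{\mathbb W}\mathbb V_{n+1}\big(o,\mathfrak X_{n+1}(a,o,w)\big)\,\nu(dw),\qquad\mathbb V_n(o):=\sup_{a\in\mathbb A}\mathbf U_n(o,a),\tag{4.1}$$

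with the convention $\infty-\infty=-\infty$. As in [11], the pair $(\xi,(X^k)_{k\ge1})$ is *admissible* if $\mathbb V_n<+\infty$ everywhere, for all $n$ and $k$.

The transitions are only Borel, so even the meaning of (4.1) rests on the following standard facts. An extended real function $g$ is *upper semianalytic* if every set $\{g>c\}$ is analytic. Borel functions have this property, and it implies universal measurability.

**Lemma 4.1** ([2, Lemma 7.30 and Propositions 7.47, 7.48, 7.50]). *Let $S,S'$ be Borel spaces, let $g$ be upper semianalytic on $S\times S'$, and let $\mu$ be a probability on $S'$.*

1. *The functions $\int g(\cdot,s')\mu(ds')$ and $g^*:=\sup_{s'}g(\cdot,s')$ are upper semianalytic. So is $g\circ\psi$ for any Borel map $\psi$ from a Borel space into $S\times S'$.*
2. *For every $\eta>0$, there is a universally measurable $c:S\to S'$ such that $g(s,c(s))\ge g^*(s)-\eta$ whenever $g^*(s)<+\infty$.*

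Thus all the functions in (4.1) are upper semianalytic. For an admissible pair and $\eta>0$, there are universally measurable maps $C_n:\mathbb H^n\to\mathbb A$ with

$$\mathbf U_n(o,C_n(o))\ge\mathbb V_n(o)-\eta\qquad\text{for all }o\in\mathbb H^n.\tag{4.2}$$

**Proposition 4.2.** *Assume (E1) and admissibility. Let $(\mathcal H_n)$ be either $(\mathcal G_n)$ or $(\mathcal F_{T_n})$, and let $\phi$ be an $(\mathcal H_n)$-adapted step control with $\xi(X^{k,\phi})$ integrable. Put $Y_n:=\mathbb E[\xi(X^{k,\phi})\,|\,\mathcal H_n]$. Then, almost surely:*

*(i) $Y_n\le\mathbb V_n(\Xi_n^\phi)$;*

*(ii) $Y_n\ge\mathbb V_n(\Xi_n^\phi)-(m-n)\eta$, provided $\phi_j=C_j(\Xi_j^\phi)$ for $n\le j<m$.*

*Proof.* Both assertions are equalities at $n=m$. Suppose one of them holds at $n+1$. Since $Y_{n+1}$ is integrable, so is the negative or the positive part of $\mathbb V_{n+1}(\Xi_{n+1}^\phi)$. The pair $(\Xi_n^\phi,\phi_n)$ is $\mathcal H_n$-measurable, and $\zeta_{n+1}$ is independent of $\mathcal H_n$. Fubini's theorem for the completed product law therefore gives

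$$\mathbb E\big[\mathbb V_{n+1}(\Xi_{n+1}^\phi)\,\big|\,\mathcal H_n\big]=\mathbf U_n(\Xi_n^\phi,\phi_n).$$

The right side is at most $\mathbb V_n(\Xi_n^\phi)$. In case (ii), it is at least $\mathbb V_n(\Xi_n^\phi)-\eta$, by (4.2). Conditioning the assertion at $n+1$ on $\mathcal H_n$ thus gives the assertion at $n$. $\square$

### 4.2. Convergence of optimal values

We can now state the main theorem of [11].

**Theorem 4.3.** *Assume (A1), (B1) and (E1). Suppose that $(X,(X^k)_{k\ge1})$ is strongly controlled with rate $h_k$ and that $(\xi,(X^k)_{k\ge1})$ is admissible.*

*(a) For every $u\in U^k$, we have $V^k(T_m,u)=\xi(X^{k,u})$ and, for $0\le n<m$,*

$$V^k(T_n,u)=\sup_{a\in\mathbb A}\int_{\mathbb W}\mathbb V_{n+1}\big(\Xi_n^u,\mathfrak X_{n+1}(a,\Xi_n^u,w)\big)\,\nu(dw)\quad\text{a.s.}$$

*(b) For every $\epsilon>0$, there is $L_\epsilon<\infty$ such that (1.2) holds for all $k\ge1$, with $C=\|\xi\|K^{\gamma/2}$.*

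*(c) Let $\epsilon>0$, and let $\phi^k\in U^k$ satisfy $\mathbb E[\xi(X^{k,\phi^k})]>V_k(0)-\epsilon/3$ for each $k$. Then $\mathbb E[\xi(X^{\phi^k})]>V(0)-\epsilon$ for all sufficiently large $k$.*

Since $\epsilon_k\le\epsilon_k^\beta$, part (b) contains the estimate of [11] for every $\beta\in(0,1)$. The proof needs one more lemma.

**Lemma 4.4.** *For every $u\in U_0^T$ and $\eta>0$, there are $L<\infty$ and controls $u^k\in U^k$ such that*

$$\|u-u^k\|_{L^2_a}\le\eta+L\epsilon_k\qquad\text{for all }k\ge1.$$

*Proof.* As in the construction of Itô's integral [4, Section 3.2], $u$ is an $L^2_a$-limit of finite sums $\sum_i\psi_i\mathbf 1_{(t_i,t_{i+1}]}$, where $0\le t_i<t_{i+1}\le T$ and $\psi_i$ is bounded and $\mathcal F_{t_i}$-measurable. We modify such a sum in three ways.

- Replace $\psi_i$ by a bounded Lipschitz function of finitely many values $B(s)$, $s\le t_i$. Such variables are dense in $L^2(\mathcal F_{t_i})$, by martingale convergence and the density of bounded Lipschitz functions in $L^2$ of a probability on Euclidean space.
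- Replace $\mathbf 1_{(t_i,t_{i+1}]}$ by an $L^2$-close Lipschitz function on $\mathbb R_+$ vanishing outside $(t_i,t_{i+1})$.
- Truncate each coordinate of the sum to $[-\bar a,\bar a]$. This does not increase the distance to $u$.

We obtain a control $\tilde u(t)=F(t,B_t)$ with $\|u-\tilde u\|_{L^2_a}\le\eta$. The formula for $F$ makes sense on all of $\mathbb R_+\times\mathbf D_d$, takes values in $\mathbb A$, and satisfies, for some $L_0<\infty$,

$$|F(t,f)-F(s,g)|\le L_0\big(|t-s|+\|f-g\|_\infty\big),\qquad F(t,\cdot)=0\quad\text{for }t\ge T.$$

Define $u^k\in U^k$ by $u_n^k:=F(T_n,A_{T_n})$, where $A_{T_n}$ is the stopped path. If $n<m$ and $T_n<t\le T_{n+1}\wedge T$, then $\|B_t-A_{T_n}\|_\infty\le\epsilon_k$ by the definition of the hitting times. Hence

$$|\tilde u(t)-u^k(t)|\le L_0(\delta_k+\epsilon_k).$$

This bound also holds for $T_m<t\le T$, because there $u^k(t)=0$ and $|\tilde u(t)|\le L_0(T-t)\le L_0\delta_k$. Lemma 3.1 now gives $\|\tilde u-u^k\|_{L^2_a}\lesssim L_0\epsilon_k$. $\square$

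**Proof of Theorem 4.3.** All payoffs below are integrable, by (A1), (B1) and (3.1).

(a) The terminal identity is the definition. Fix $u\in U^k$ and $n<m$. The history of $u\otimes_n\phi$ at step $n$ is $\Xi_n^u$, so Proposition 4.2(i) gives $V^k(T_n,u)\le\mathbb V_n(\Xi_n^u)$.

For the converse, follow $u$ before step $n$, and put $\phi_j:=C_j(\Xi_j^\phi)$ successively for $j\ge n$. This control belongs to $U^k$, because $C_j$ agrees with a Borel map almost everywhere for the law of $\Xi_j^\phi$. Proposition 4.2(ii) gives $V^k(T_n,u)\ge\mathbb V_n(\Xi_n^u)-m\eta$. Letting $\eta\downarrow0$, we obtain $V^k(T_n,u)=\mathbb V_n(\Xi_n^u)$, which is (a).

(b) Write $J(u):=\mathbb E[\xi(X^u)]$ and $J_k(\phi):=\mathbb E[\xi(X^{k,\phi})]$. By (A1), (B1), (3.1) and Jensen's inequality,

$$|J(u)-J(v)|\le C\|u-v\|_{L^2_a}^\gamma,\qquad|J_k(\phi)-J(\phi)|\le Ch_k^\gamma\tag{4.3}$$

for $u,v\in U_0^T$ and $\phi\in U^k$. The first bound shows that $V(0)$ is finite. The second gives $V_k(0)\le V(0)+Ch_k^\gamma$.

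Choose $u$ with $J(u)\ge V(0)-\epsilon/2$, and $\eta>0$ with $C\eta^\gamma\le\epsilon/2$. Let $L_\epsilon$ and $u^k$ be given by Lemma 4.4. Then

$$V_k(0)\ge J_k(u^k)\ge J(u)-C(\eta+L_\epsilon\epsilon_k)^\gamma-Ch_k^\gamma\ge V(0)-\epsilon-C\{(L_\epsilon\epsilon_k)^\gamma+h_k^\gamma\}.$$

(c) By (b), $V_k(0)\to V(0)$. For large $k$, both $|V_k(0)-V(0)|$ and $Ch_k^\gamma$ are below $\epsilon/3$. Then (4.3) yields

$$J(\phi^k)>J_k(\phi^k)-\epsilon/3>V_k(0)-2\epsilon/3>V(0)-\epsilon.\qquad\square$$

**Remark 4.5.** The feedback $\phi_j=C_j(\Xi_j^\phi)$, used from $j=0$ with $\eta<\epsilon/(3m)$, provides the controls required in (c).

**Remark 4.6.** One may extend step controls beyond $T_m$ by their last action instead of by zero. Lemma 4.4 and the theorem remain valid, since $|u_{m-1}^k|\le L_0(T-T_{m-1})\le2L_0\delta_k$ on $\{T_m<T\}$.

### 4.3. Optimal control of drifts

The second theorem of [11], in its Section 4.3, removes $L_\epsilon$ in three models where only the drift is controlled and the set of attainable drifts is convex. We treat these models together, without convexity, through the equation

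$$X^u(t)=x_0+\int_0^t\alpha(s,X_s^u,u(s))\,ds+\int_0^tR(s)\sigma(s,X_s^u)\,dB(s)+N(t).$$

**Assumption (C1).** The drift $\alpha$ is continuous in the action and, for some $\theta\in(0,1]$, uniformly in $a\in\mathbb A$,

$$|\alpha(t,f_t,a)-\alpha(s,g_s,a)|+|\sigma(t,f_t)-\sigma(s,g_s)|\lesssim|t-s|^\theta+\|f_t-g_s\|_\infty.$$

The processes $R$ and $N$ are adapted and uncontrolled, $R$ is scalar and bounded, and $N(0)=0$. For some $\lambda\in(0,\frac12)$, their Hölder seminorms $[R]_\lambda$ and $[N]_\lambda$ have moments of all orders.

Let $R_n^k$ and $N_n^k$ be Borel functions of $\zeta_1,\dots,\zeta_n$, with $R_n^k$ uniformly bounded and $N_0^k=0$. Their error is

$$M_k:=\max_{n\le m,\ T_n\le T}\big(|R_n^k-R(T_n)|+|N_n^k-N(T_n)|\big),\qquad\rho_k:=\|M_k\|_4,$$

which we assume finite. The Euler scheme is given on $\{T_{n+1}\le T\}$ by

$$\Delta X^{k,v}(T_{n+1})=\alpha(T_n,X_{T_n}^{k,v},v_n)\Delta T_{n+1}+R_n^k\,\sigma(T_n,X_{T_n}^{k,v})\Delta A(T_{n+1})+N_{n+1}^k-N_n^k,$$

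with zero jumps after $T$. It satisfies (E1).

**Theorem 4.7.** *Under (A1) and (C1), $|V(0)-V_k(0)|\lesssim r_k^\gamma$, where $r_k:=\epsilon_k^{\lambda\wedge2\theta}+\rho_k$.*

The three models of [11] are the following, with $0<H<\frac12$.

- *Path-dependent SDE:* $R=1$ and $N=0$. Here $\rho_k=0$, and any $\lambda<\frac12$ is allowed.
- *Additive fractional noise:* $\sigma=0$, and $N$ is a multiple of a fractional Brownian motion of index $H$.
- *Rough volatility:* $\alpha=f(t)\mu(a)$, $\sigma=(f(t),0)$, $\theta=1$, $N=0$ and $R=\vartheta(Z)$. Here $\mu$ is Lipschitz, $\vartheta$ is bounded and Lipschitz, and $Z$ is a fractional Ornstein–Uhlenbeck process.

In the last two models, any $\lambda<H$ is allowed and $\rho_k\lesssim\epsilon_k^\lambda$, by Appendix A. Theorem 4.7 therefore gives all three rates of [11].

**Proof of Theorem 4.7.** *Step 1: stability.* Fix $u\in U_0^T$ and a step control $v$, and write $X=X^u$, $Y=X^{k,v}$. By the Burkholder–Davis–Gundy and Grönwall inequalities and Kolmogorov's criterion, every moment of

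$$G:=1+\|X\|_\infty+[X]_\lambda+[R]_\lambda$$

is bounded uniformly in $u$. Let $\bar t:=\max\{T_n;\ T_n\le t,\ n\le m\}$, so that $t-\bar t\le\delta_k$ on $[0,T]$. Set

$$D(t):=\int_0^t\big[\alpha(\bar s,X_{\bar s},v(s))-\alpha(\bar s,X_{\bar s},u(s))\big]\,ds.$$

When $\bar t=T_n$, subtracting the two equations gives

$$Y(t)-X(t)=D(\bar t)+[X(\bar t)-X(t)]+[N_n^k-N(T_n)]+\int_0^{\bar t}b_1\,ds+\int_0^{\bar t}b_2\,dB.$$

Here $b_1=b_2=0$ after $T_m$ and, for $T_j<s\le T_{j+1}\wedge T$ with $j<m$,

$$\begin{aligned}b_1(s)&=\alpha(T_j,Y_{T_j},v_j)-\alpha(T_j,X_{T_j},v_j)+\alpha(T_j,X_{T_j},u(s))-\alpha(s,X_s,u(s)),\\ b_2(s)&=R_j^k\,\sigma(T_j,Y_{T_j})-R(s)\sigma(s,X_s).\end{aligned}$$

By (C1),

$$|b_1(s)|+|b_2(s)|\lesssim\|Y_s-X_s\|_\infty+(s-T_j)^\theta+G^2\delta_k^\lambda+GM_k.$$

Also $|X(\bar t)-X(t)|\le G\delta_k^\lambda$. Hölder's inequality and Lemma 3.1 give $\|G^2\delta_k^\lambda+GM_k\|_2\lesssim\epsilon_k^\lambda+\rho_k$, and

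$$\mathbb E\sum_{j<m}\int_{T_j}^{T_{j+1}}(s-T_j)^{2\theta}ds\le m\,\mathbb E(\Delta T_1)^{1+2\theta}\lesssim\epsilon_k^{4\theta}.$$

The variable $\|Y\|_\infty$ is square integrable, since $Y$ makes at most $m$ jumps and the coefficients grow linearly. The inequalities of Doob and Grönwall now yield

$$\mathbb E\|Y-X\|_\infty^2\lesssim r_k^2+\mathbb E\sup_{t\le T}|D(\bar t)|^2.\tag{4.4}$$

If $u=v\in U^k$, then $D=0$. Hence $V_k(0)-V(0)\lesssim r_k^\gamma$.

*Step 2: extremal shift.* Given any $u\in U_0^T$, choose $v$ recursively. On $\{T_n<T\}$, let $v_n$ be the lexicographically first minimizer of

$$a\longmapsto\langle D(T_n),\alpha(T_n,X_{T_n},a)\rangle$$

on $\mathbb A$, and otherwise let $v_n=0$. This is $\mathcal F_{T_n}$-measurable. On $\{T_{n+1}\le T\}$, the increment $D(T_{n+1})-D(T_n)$ has size $\lesssim G\Delta T_{n+1}$, and its scalar product with $D(T_n)$ is nonpositive. Expanding Euclidean squares gives

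$$\sup_{t\le T}|D(\bar t)|^2\lesssim G^2\sum_{n=1}^m(\Delta T_n)^2.$$

The right side has expectation at most $m\|G\|_4^2\|\Delta T_1\|_4^2\lesssim\epsilon_k^2$. By (4.4) and (A1),

$$\mathbb E[\xi(X^u)]-\mathbb E[\xi(X^{k,v})]\lesssim r_k^\gamma.$$

*Step 3: return to $U^k$.* The control $v$ need not belong to $U^k$, but Proposition 4.2 covers it. For an integer $j$, the payoff $\xi\wedge j$ is bounded above, hence admissible. For this payoff, part (i) with $\mathcal H_n=\mathcal F_{T_n}$ and part (ii) with $\mathcal H_n=\mathcal G_n$ give

$$\mathbb E[\xi(X^{k,v})\wedge j]\le\mathbb V_0\le\sup_{\phi\in U^k}\mathbb E[\xi(X^{k,\phi})\wedge j]\le V_k(0).$$

Letting $j\to\infty$ and taking the supremum over $u$, we obtain $V(0)-V_k(0)\lesssim r_k^\gamma$. $\square$

## Appendix A. The fractional noises

We verify that $\rho_k\lesssim\epsilon_k^\lambda$ for $\lambda<H$ in the two fractional models. For $d=1$, an estimate of this kind for fractional Brownian motion is due to [12].

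Let $W$ be a real Brownian motion which is a linear combination of the coordinates of $B$. By [12, Section 2], the associated fractional Brownian motion is

$$W_H(t)=\int_0^t[W(t)-W(s)]\,g_1(t,s)\,ds-\int_0^tW(s)\,g_2(t,s)\,ds,$$

with deterministic kernels satisfying

$$|g_1(t,s)|\lesssim s^{-\frac12-H}t^{H+\frac12}(t-s)^{H-\frac32}\Big(\frac st\vee\frac{t-s}{t}\Big)t^{H-\frac12}t^{\frac12-H}\cdot t^{-\frac12-H}t^{H+\frac12}\,t^{-1}\,t=:\bar g_1(t,s),$$

which is bounded by $s^{-\frac12-H}t^{H+\frac12}(t-s)^{H-\frac32}$, and

$$|g_2(t,s)|\lesssim t^{H-\frac12}s^{-\frac12-H}(t-s)^{H-\frac12}+s^{H-\frac32}.$$

Substituting $s=tx$ shows that, for $\kappa>\frac12-H$ and $t\le T$,

$$\int_0^t\big(|g_1(t,s)|(t-s)^\kappa+|g_2(t,s)|s^\kappa\big)\,ds\lesssim t^{\kappa+H-\frac12}\lesssim1.\tag{A.1}$$

The discrete version $W_H^k(t)$ at $t=T_n\le T$ replaces $W(s)$, for $T_j<s<T_{j+1}$, by $W(T_{j+1})$ in the first integral and by $W(T_j)$ in the second. Both replacement errors are $\lesssim\epsilon_k$. They are also at most $[W]_\mu(t-s)^\mu$ and $[W]_\mu s^\mu$, respectively.

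Choose $\mu<\frac12$ with $\kappa:=\mu(1-H)>\frac12-H$. Take the geometric mean of the two bounds, with weights $H$ and $1-H$. Then (A.1) gives

$$\max_{T_n\le T}|W_H^k(T_n)-W_H(T_n)|\lesssim\epsilon_k^H[W]_\mu^{1-H}.$$

Since $[W]_\mu$ has all moments, this settles the additive model.

In the rough volatility model, for constants $b,c>0$,

$$Z(t)=e^{-bt}z_0+cW_H(t)-bc\int_0^te^{-b(t-s)}W_H(s)\,ds.$$

The discrete version $Z^k(T_n)$ uses $W_H^k$ in place of $W_H$ and a left Riemann sum in place of the integral, and $R_n^k=\vartheta(Z^k(T_n))$. The Riemann sum adds an error $\lesssim[W_H]_\lambda\delta_k^\lambda$. Since $2/\lambda>4$, Hölder's inequality and Lemma 3.1 bound its $L^4$ norm by a constant times $\epsilon_k^\lambda$. As $\vartheta$ is Lipschitz, $\rho_k\lesssim\epsilon_k^\lambda$. $\square$
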